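# A short construction of MASAs with prescribed properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Popa's theorems on singular and semiregular MASAs in separable II₁ factors. The MASAs avoid intertwining into prescribed subalgebras, contain non-trivial central sequences when these are available, and are s-MASAs whenever the factor has one. All cases come from one recursion and one elementary inequality, which controls the commutant and the normalizer at the same time.

## 0. Introduction

Let $M$ be a separable II₁ factor. Following Dixmier [D54], a maximal abelian $^*$-subalgebra (*MASA*) $A\subset M$ is *singular* if its normalizer $\mathcal N_M(A)=\{u\in\mathcal U(M)\mid uAu^*=A\}$ generates $A$, and *semiregular* if it generates a factor. Popa showed in [P81a], [P81d] that both kinds always exist, by building $A$ from finer and finer partitions of $1$.

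In [P16] he showed that this scheme can meet several further demands. For von Neumann subalgebras $Q,P\subset M$, write $Q\prec_M P$ if $L^2M$ contains a non-zero Hilbert $Q$–$P$ bimodule of finite dimension over $P$. Call a MASA $A$ an *s-MASA* if $A\vee JAJ$ is maximal abelian in $\mathcal B(L^2M)$. We reprove the two main results of [P16].

**0.1. Theorem.** *Let $N\subset M$ be separable II₁ factors with $N'\cap M=\mathbb C$, and let $P_n\subset M$, $n\ge1$, be von Neumann subalgebras with $N\not\prec_M P_n$. There is a singular (respectively semiregular) MASA $A$ of $M$, contained in $N$, with $A\not\prec_M P_n$ for all $n$. If $N$ contains non-trivial central sequences of $M$, then $A$ can be chosen to contain some. In the semiregular case, if $N$ is hyperfinite, one can also arrange that $\mathcal N_M(A)''=N$.*

**0.2. Theorem.** *A separable II₁ factor with an s-MASA has uncountably many mutually non-intertwinable singular s-MASAs, and uncountably many mutually non-intertwinable semiregular s-MASAs.*

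Both follow from Theorem 3.1 below. That theorem also contains the more general versions in (2.1 and 4.1 of [P16]), without their assumption that the relative commutants are of type I.

The proof in [P16] tests conjugates of a unitary against the commutant of a partition *in $M$*. For this it first builds an auxiliary MASA with known commutant in $M$, using an approximate independence theorem, and then applies the intertwining criterion of [P03]. The singular case also perturbs a dense sequence of projections into the partitions. The semiregular case needs a separate recursion. Both recursions are then repeated for s-MASAs, after a local characterization of the factors that have one. The later proof of existence of singular MASAs in [HP17] keeps the auxiliary MASA, the perturbation and the intertwining criterion. The construction in [P18] gives stronger mixing properties, through asymptotic independence and incremental patching.

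We use none of these tools. If $u$ normalizes $A\subset N$, then $u^*Au$ lies in $N$, so it can be tested against commutants *in $N$*. There, an element that almost commutes with all unitaries of $F'\cap N$, for $F$ finite dimensional, is close to $F$. A weakly null sequence of constant $\|\ \|_2$-norm can stay close to $F$ only if that norm is small. This gives the inequality in Lemma 2.1. It involves an arbitrary finite dimensional algebra $F$: abelian $F$ lead to singular MASAs, and matrix algebras to semiregular ones. Maximal abelianness is a by-product, since a unitary that commutes with $A$ normalizes it.

Several ideas are borrowed. The iterative scheme and the use of convexity to find a single good unitary come from [P81a]. Playing a unitary under $p$ against a partition under $1-p$ comes from [P81d], [P16]. The local conditions for central sequences and s-MASAs are adapted from [P16], and the description of intertwiners in the basic construction is from [P01], [P03]. Bounding the distance from $u$ to $A$ by the displacement of $A$ under $u$ is the idea behind the strong singularity of Sinclair and Smith [SS02].

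Beyond textbook facts, we quote just one result, the symmetry of $\prec_M$ for MASAs. It is used only in Corollary 3.2, to reverse the direction of non-intertwining.

## 1. Preliminaries

Tracial von Neumann algebras $(M,\tau)$ are assumed separable, and "subalgebra" means unital von Neumann subalgebra. Throughout, $N$ is a separable II₁ factor. We write $E_Q$ for the trace preserving expectation onto $Q$, and $(Q)_1$ for the unit ball of $Q$. The distance $d(\xi,S)$ is taken in the Hilbert norm, which on $M$ is $\|\ \|_2$. The notation $B_j\nearrow B$ means that the subalgebras $B_j$ increase and generate $B$. For basic facts on II₁ factors, see [AP17].

**1.1. Central vectors.** Let $\mathcal H$ be a normal Hilbert $N$-bimodule. For a subalgebra $Q\subset N$, let $\mathcal H^Q$ be the space of vectors that commute with $Q$. The element of minimal norm in the closed convex hull of $\{w\xi w^*\mid w\in\mathcal U(Q)\}$ is the orthogonal projection of $\xi$ onto $\mathcal H^Q$. Hence
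$$d(\xi,\mathcal H^Q)\le\sup_{w\in\mathcal U(Q)}\|[w,\xi]\|,\tag{1.1}$$
and $(L^2M)^Q=L^2(Q'\cap M)$ for any tracial $M\supset N$. If $B_j\nearrow B$, then the spaces $\mathcal H^{B_j}$ decrease to $\mathcal H^B$, so the distances to them converge.

If $F\subset N$ is finite dimensional, then $Q=F'\cap N$ is a finite direct sum of II₁ factors, and is a factor when $F$ is. If $\{e_{ij}\}$ are matrix units for a simple summand of $F$ and $e=e_{11}$, then $Qe=eNe$, because $\sum_i e_{i1}xe_{1i}\in Q$ for $x\in eNe$.

**1.1.1. Lemma.** *Let $F\subset N$ be a finite dimensional subalgebra and $Q=F'\cap N$. For every $\xi\in\mathcal H$,*
$$d(\xi,\operatorname{sp}F\mathcal H^N)\le\sup_{w\in\mathcal U(Q)}\|[w,\xi]\|.$$

*Proof.* By (1.1), it suffices to show that $\mathcal H^Q\subset\operatorname{sp}F\mathcal H^N$. A vector $\zeta\in\mathcal H^Q$ commutes with the center of $F$, so it is a sum of vectors $e_{ii}\zeta e_{jj}$, with $\{e_{ij}\}$ as above. The vector $\zeta_0=e_{1i}\zeta e_{j1}\in e\mathcal He$ commutes with $Qe=eNe$.

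Choose $v_1,\dots,v_r\in Ne$ with $\sum_s v_sv_s^*=1$, and put $\eta=\sum_s v_s\zeta_0v_s^*$. For $x\in N$,
$$x\eta=\sum_{s,t}v_t(v_t^*xv_s)\zeta_0v_s^*=\sum_{s,t}v_t\zeta_0(v_t^*xv_s)v_s^*=\eta x.$$
Also $e\eta=\sum_s\zeta_0(ev_s)v_s^*=\zeta_0$. Thus $\eta\in\mathcal H^N$ and $e_{ii}\zeta e_{jj}=e_{i1}\eta e_{1j}=e_{ij}\eta$. $\square$

**1.2. Intertwiners.** Let $Q,P$ be subalgebras of a tracial algebra $M$. Let $\mathcal I_M(Q,P)$ be the set of $\xi\in L^2M$ for which $\overline{\operatorname{sp}}\,Q\xi P$ has finite dimension over $P$. Thus $Q\not\prec_M P$ means $\mathcal I_M(Q,P)=0$.

Let $\langle M,P\rangle=(JPJ)'$ be the basic construction, with its canonical trace $\mathrm{Tr}$. The closed $Q$–$P$ sub-bimodules of $L^2M$ are the ranges of the projections $f\in Q'\cap\langle M,P\rangle$, and their dimension over $P$ is $\mathrm{Tr}(f)$. So the projection $s_Q$ onto $\overline{\operatorname{sp}}\,\mathcal I_M(Q,P)$ is the supremum of all such $f$ with $\mathrm{Tr}(f)<\infty$.

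**1.2.1. Lemma.** *Let $N,P\subset M$. There is a separable $N$-bimodule $\mathcal H$ with $\mathcal H^N=0$, such that every subalgebra $A\subset N$ with $\mathcal H^A=0$ satisfies $\mathcal I_M(A,P)^\perp=\mathcal I_M(N,P)^\perp$.*

*Proof.* The projection $z=1-s_N$ commutes with $N$. Put $\mathcal H=zL^2(\langle M,P\rangle,\mathrm{Tr})z$. If $T\in\mathcal H^N$ and $t>0$, then the spectral projection $1_{[t,\infty)}(|T|)$ commutes with $N$ and has finite trace. It lies under both $s_N$ and $z$, so it vanishes. Hence $T=0$.

Now suppose $\mathcal H^A=0$. If $f\in A'\cap\langle M,P\rangle$ is a projection of finite trace, then $zfz\in\mathcal H^A=0$, so $f\le s_N$. Thus $s_A\le s_N$. The reverse inequality holds because $A\subset N$. $\square$

Note also that $N\not\prec_N B$ for every abelian $B\subset N$. Otherwise $x\mapsto xf$, for a suitable $f$, would embed $N$ in the finite type I algebra $f\langle N,B\rangle f$, which is impossible.

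**1.3. Cyclic vectors.** An abelian von Neumann algebra on a separable Hilbert space is maximal abelian if and only if it has a cyclic vector. So a MASA $A\subset N$ is an s-MASA if and only if $\operatorname{sp}A\eta A$ is dense in $L^2N$ for some $\eta\in L^2N$. An approximate version of this condition is enough (cf. 3.4 in [P16]).

**1.3.1. Lemma.** *Let $A\subset N$ be a MASA and $\eta_k\in L^2N$. If the projections $g_k$ onto $\overline{\operatorname{sp}}\,A\eta_kA$ converge strongly to $1$, then $A$ is an s-MASA.*

*Proof.* Put $\mathcal A=A\vee JAJ$. Then $g_k\in\mathcal A'$, and $\mathcal Ag_k$ has a cyclic vector in $g_kL^2N$. Its commutant $g_k\mathcal A'g_k$ is therefore abelian. For $S,T\in\mathcal A'$, the commuting operators $g_kSg_k$ and $g_kTg_k$ converge strongly and boundedly to $S$ and $T$. So $\mathcal A'$ is abelian, that is, $\mathcal A'=\mathcal A$. $\square$

## 2. An inequality for normalizing unitaries

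Let $M\supset N$ be tracial. For $u\in\mathcal U(M)$ and an abelian subalgebra $B\subset N$, put
$$\Delta(u,B)=\sup_{b\in(B)_1}d(u^*bu,\ B'\cap N).$$
This quantity vanishes if $u$ normalizes $B$. It is $2$-Lipschitz in $u$ for $\|\ \|_2$, and increasing in $B$. Moreover,
$$B_j\nearrow B\quad\Longrightarrow\quad\Delta(u,B_j)\nearrow\Delta(u,B).\tag{2.1}$$
Indeed, each $b\in(B)_1$ is the $\|\ \|_2$-limit of $E_{B_j}(b)\in(B_j)_1$, and the spaces $L^2(B_j'\cap N)$ decrease to $L^2(B'\cap N)$ by 1.1.

The following lemma is the main step of the proof.

**2.1. Lemma.** *Let $F\subset N$ be a finite dimensional subalgebra, $Q=F'\cap N$ and $C=N'\cap M$. For every $u\in\mathcal U(M)$,*
$$d(u,F\vee C)\le24\,\sup\{\Delta(u,B)\mid B\subset Q\text{ abelian}\}.$$

*Proof.* Let $\delta$ be the supremum. Fix a non-zero projection $p\in Q$, and put $q=1-p$ and $G=Fp+Fq$. Then $G$ is finite dimensional and $G'\cap N=pQp\oplus qQq$. For $v\in\mathcal U(pQp)$, put
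$$y=u^*vuq,\qquad\text{so that}\qquad\|y\|_2=\|puq\|_2.$$

We claim that $d(y,G)\le3\delta$. Let $w\in\mathcal U(G'\cap N)$. The elements $v$, $wq$ and $q$ generate an abelian subalgebra $B\subset Q$. So $z=E_{B'\cap N}(u^*vu)$ satisfies $\|u^*vu-z\|_2\le\delta$, and hence $\|y-zq\|_2\le\delta$. The element $zq$ lies in $qNq$ and commutes with $wq$, hence with $w$. Therefore
$$\|y-E_N(y)\|_2\le\delta,\qquad\|[w,E_N(y)]\|_2=\|[w,E_N(y-zq)]\|_2\le2\delta.$$
This holds for every $w$. Lemma 1.1.1, applied to $G$ and $\mathcal H=L^2N$, where $\mathcal H^N=\mathbb C1$, gives $d(E_N(y),G)\le2\delta$. The claim follows.

Since $pQp$ is diffuse, we can let $v$ tend weakly to $0$ in $\mathcal U(pQp)$. Then $y\to0$ weakly in $L^2M$. As $G$ is finite dimensional, $\|E_G(y)\|_2\to0$, so $d(y,G)\to\|puq\|_2$. We have proved that
$$\|pu(1-p)\|_2\le3\delta\quad\text{for every projection }p\in Q.$$

Applying this to $p$ and to $1-p$ gives $\|[p,u]\|_2\le6\delta$. Every $h\in Q$ with $0\le h\le1$ is the average $\int_0^11_{(t,1]}(h)\,dt$ of projections, so $\|[h,u]\|_2\le6\delta$ too. Every $w\in\mathcal U(Q)$ has the form $h_1-h_2+i(h_3-h_4)$ with such $h_j$, so $\|[w,u]\|_2\le24\delta$. Now apply Lemma 1.1.1 to $F$ and $\mathcal H=L^2M$, where $\mathcal H^N=L^2C$. $\square$

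## 3. Constructing the MASAs

A bounded sequence $(h_m)$ in $M$ is a *non-trivial central sequence* if $\|[h_m,x]\|_2\to0$ for all $x\in M$ and $\liminf_m\|h_m-\tau(h_m)1\|_2>0$. For separable $M$, a subalgebra $Q$ contains one exactly when $M'\cap Q^\omega\neq\mathbb C$. Passing to a subsequence and to real or imaginary parts, one can take the $h_m$ self-adjoint.

**3.1. Theorem.** *Let $N$ be a separable II₁ factor. For $n\ge1$, let $M_n\supset N$ be a separable tracial von Neumann algebra and $P_n\subset M_n$ a subalgebra, and put $C_n=N'\cap M_n$. There is a MASA $A\subset N$ such that, with $L=\mathcal N_N(A)''$, the following hold for all $n$:*

*(a) $\mathcal N_{M_n}(A)''=L\vee C_n$;*

*(b) $A'\cap M_n=A\vee C_n$;*

*(c) $\mathcal I_{M_n}(A,P_n)^\perp=\mathcal I_{M_n}(N,P_n)^\perp$;*

*(d) if $N$ contains non-trivial central sequences of $M_n$, then so does $A$;*

*(e) if $N$ has an s-MASA, then $A$ is an s-MASA of $N$.*

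*In addition, one can prescribe either of the following:*

*$1^\circ$ $L=A$, so that $\mathcal N_{M_n}(A)=\mathcal U(A\vee C_n)$;*

*$2^\circ$ $L$ is a hyperfinite II₁ factor, equal to $N$ if $N$ is hyperfinite.*

*Proof.* Add $M_0=N$, $P_0=\mathbb C$ to the list. We will construct an abelian algebra $A$ and an algebra $L$, with $A\subset L\subset N$, satisfying (a)–(e) for all $n\ge0$. For $n=0$, (b) then says that $A$ is a MASA in $N$, and (a) says that $L=\mathcal N_N(A)''$.

A *frame* is a pair $(D,F)$ of finite dimensional subalgebras of $N$ of the following kind. In case $1^\circ$, $D=F$ is abelian. In case $2^\circ$, $F\simeq M_{2^r}(\mathbb C)$ for some $r\ge0$, and $D$ is a diagonal of $F$. An *extension* of $(D,F)$ is a pair $(D\vee D^0,F\vee F^0)$, where $(D^0,F^0)$ is a frame with $F^0\subset F'\cap N$. An extension is again a frame.

**The conditions.** Fix a $\|\ \|_2$-dense sequence $(x_i)$ in $N$. For each $n$, let $\mathcal H_n$ be the bimodule that Lemma 1.2.1 gives for $N,P_n\subset M_n$. Fix countable dense sets $\mathcal U_n\subset\mathcal U(M_n)$ and $X_n\subset\mathcal H_n$. If $N$ contains non-trivial central sequences of $M_n$, fix a self-adjoint one, $(h^n_m)_m$.

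For $k\ge1$, $n\ge0$, $u\in\mathcal U_n$ and $\xi\in X_n$, consider the following conditions on a pair $(D,F)$ of subalgebras of $N$, with $D$ abelian:

(C1) $d(u,F\vee C_n)<24\,\Delta(u,D)+1/k$.

(C2) $\|\xi\|<2\,d(\xi,\mathcal H_n^D)+1/k$.

(C3) $d(h^n_m,D)<1/k$ for some $m\ge k$.

(C4) There is $\eta\in L^2N$ with $d(x_i,\operatorname{sp}D\eta D)<1/k$ for all $i\le k$.

(C5) $d(x_i,F)<1/k$ for all $i\le k$.

We impose (C3) only when $(h^n_m)_m$ is defined, (C4) only when $N$ has an s-MASA, and (C5) only in case $2^\circ$ with $N$ hyperfinite. There are countably many conditions, and each is preserved when $D$ and $F$ are enlarged.

**Any one condition can be met by extending any frame.** Let $(D,F)$ be a frame and $Q=F'\cap N$. For (C1)–(C4), it suffices to find an abelian $B\subset Q$ such that $(D\vee B,F)$ satisfies the condition.

To see this, enlarge $B$ to a MASA of $Q$. It is then diffuse, so $(B,\tau)\simeq L^\infty([0,1])$. Let $B_j\nearrow B$ be the algebras of the dyadic partitions. In case $1^\circ$, $(B_j,B_j)$ is a frame. In case $2^\circ$, the $2^j$ atoms of $B_j$ are equivalent in the factor $Q$, so $B_j$ is the diagonal of a copy of $M_{2^j}(\mathbb C)$ in $Q$. In both cases $D\vee B_j$ is the first member of an extension of $(D,F)$. The inequalities are strict, and their terms converge along $D\vee B_j\nearrow D\vee B$. This follows from (2.1) for (C1), from 1.1 for (C2), and from strong density for (C3) and (C4), with $m$ and $\eta$ kept fixed. So the extension satisfies the condition for large $j$.

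For (C1), the algebra $B$ is given by Lemma 2.1.

For (C2), since $\mathcal H_n^N=0$, Lemma 1.1.1 gives $w\in\mathcal U(Q)$ with $\|\xi\|<\|[w,\xi]\|+1/k$. Let $B$ be generated by $w$. Then $\|[w,\xi]\|\le2\,d(\xi,\mathcal H_n^{B})$.

For (C3), we have $E_Q(h^n_m)=\int_{\mathcal U(F)}wh^n_mw^*\,dw$, so $\|h^n_m-E_Q(h^n_m)\|_2\to0$. Let $B$ be generated by the self-adjoint element $E_Q(h^n_m)$, with $m$ large.

For (C4), let $A_0$ be an s-MASA and let $\operatorname{sp}A_0\eta_0A_0$ be dense in $L^2N$. Since $A_0$ is diffuse, after conjugating $A_0$ and $\eta_0$ by a unitary we may assume $D\subset A_0$. In case $1^\circ$, take $B=A_0$ and $\eta=\eta_0$. In case $2^\circ$, let $\{e_{ij}\}$ be matrix units of $F$ with $e_{ii}\in D$, and put
$$\pi(a)=\sum_ie_{i1}ae_{1i}\quad(a\in A_0),\qquad B=\pi(A_0)\subset Q,\qquad\eta=\sum_{i,j}e_{i1}\eta_0e_{1j}.$$
Then $e_{ii}\pi(a)\,\eta\,\pi(a')e_{jj}=e_{i1}(a\eta_0a')e_{1j}$, and these vectors span a dense subspace of $e_{ii}(L^2N)e_{jj}$. In both cases $\operatorname{sp}(D\vee B)\eta(D\vee B)$ is dense in $L^2N$.

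For (C5), write $N_s\nearrow N$ with $N_s\simeq M_{2^s}(\mathbb C)$. Any two unital copies of $M_{2^r}(\mathbb C)$ in $N$ are unitarily conjugate, so we may assume $F=N_r$. Extend by $F^0=F'\cap N_s$, with any diagonal and with $s$ large.

**The limit.** Enumerate the conditions. Starting from $(\mathbb C,\mathbb C)$, choose successive extensions $(D_j,F_j)$, the $j$-th of which satisfies the $j$-th condition. Put $A=\bigvee_jD_j$ and $L=\bigvee_jF_j$. The pair $(A,L)$ satisfies all the conditions.

(a) By (C1) and continuity in $u$,
$$d(u,L\vee C_n)\le24\,\Delta(u,A)\qquad\text{for all }u\in\mathcal U(M_n).$$
Hence $\mathcal N_{M_n}(A)\subset L\vee C_n$. Conversely, $\mathcal U(C_n)$ normalizes $A$. The unitaries of $F_j$ that normalize $D_j$ generate $F_j$. They commute with all the diagonals added after step $j$, so they normalize $A$.

(b) By (a), $A'\cap M_n\subset L\vee C_n$. Let $x\in F_j\vee C_n=\operatorname{sp}F_jC_n$. Summing over the atoms $e$ of $D_j$, we get
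$$E_{D_j'\cap M_n}(x)=\sum_eexe\in D_j\vee C_n.$$
It follows that $E_{A'\cap M_n}(x)\in A\vee C_n$. By density the same holds for all $x\in L\vee C_n$, which gives $A'\cap M_n\subset A\vee C_n$. The other inclusion is clear.

(c) By (C2), $\|\xi\|\le2\,d(\xi,\mathcal H_n^A)$ for all $\xi\in\mathcal H_n$. So $\mathcal H_n^A=0$, and Lemma 1.2.1 applies.

(d) By (C3), there are $m_k\ge k$ with $\|h^n_{m_k}-E_A(h^n_{m_k})\|_2<1/k$. Thus $(E_A(h^n_{m_k}))_k$ is a non-trivial central sequence of $M_n$.

(e) This follows from (C4) and Lemma 1.3.1.

In case $1^\circ$ we have $L=A$. In case $2^\circ$, $L$ is generated by an increasing sequence of matrix algebras and contains the diffuse algebra $A$, so it is a hyperfinite II₁ factor. If $N$ is hyperfinite, (C5) gives $L=N$. $\square$

*Proof of Theorem 0.1.* An irreducible subfactor of $M$ is of type II₁. Apply Theorem 3.1 with $M_n=M$, so that $C_n=\mathbb C$. By (b), $A$ is a MASA in $M$. By (a), $\mathcal N_M(A)''=L$, so $A$ is singular in case $1^\circ$ and semiregular in case $2^\circ$. The remaining assertions are (c), (d) and the last part of $2^\circ$. $\square$

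For the next result, which contains Theorem 0.2, we recall the following from (A.1 in [P01]; see also Theorem 2.5 in [HV13]). If $A,B$ are MASAs in a separable II₁ factor $M$, then $A\prec_MB$ if and only if there is a non-zero partial isometry $v\in M$ with $v^*v\in A$, $vv^*\in B$ and $vAv^*=Bvv^*$. In particular, $A\prec_MB$ if and only if $B\prec_MA$.

**3.2. Corollary.** *Every separable II₁ factor $M$ has an uncountable family of mutually non-intertwinable singular (respectively semiregular) MASAs. They can be chosen to be s-MASAs if $M$ has one, and at the same time to contain non-trivial central sequences if $M$ has property Gamma.*

*Proof.* By Zorn's lemma, take a maximal family $\mathcal F$ of mutually non-intertwinable MASAs with the required properties. Suppose $\mathcal F$ is countable. List $\mathcal F\cup\{\mathbb C1\}$ as $(P_n)_n$, allowing repetitions. By 1.2, $M\not\prec_MP_n$ for all $n$.

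Theorem 3.1, with $N=M_n=M$, gives a MASA $A$ with the required properties such that $A\not\prec_MB$ for all $B\in\mathcal F$. By symmetry, $B\not\prec_MA$ as well. Since $A\prec_MA$, we have $A\notin\mathcal F$. This contradicts maximality. $\square$

## 4. Final remarks

**4.1. The local characterization.** In [P16], $N$ is said to satisfy the *s-thin* approximation property if every finite dimensional abelian subalgebra has a finite dimensional abelian refinement $D$ for which $\operatorname{sp}D\eta D$, for some $\eta$, approximates a given finite set within a given error. This says exactly that, in case $1^\circ$, every instance of (C4) can be met by extending any frame. The s-MASA hypothesis was used only to verify this. So the proof above also recovers Popa's equivalence between the s-thin property and the existence of an s-MASA.

**4.2. The relative commutants.** The weak limit in Lemma 2.1 is compared with $G$, rather than with $G\vee C$. This is why Theorem 3.1 needs no assumption on the type of $N'\cap M_n$, and no prior construction of a MASA.
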